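# Real algebraic knots of small degree via residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the topological and rigid isotopy classification, due to Mikhalkin and Orevkov, of smooth real elliptic quintics and of rational and elliptic sextics in projective 3-space. The proof also corrects the count of two-component sextic links.

The isotopy classification of real plane curves goes back to Harnack and Hilbert. In space, curves of degree at most 4 lie on quadrics, and rational curves of degree at most 5 were classified by Björklund [Bj] by means of Viro's invariant [Vi]. Mikhalkin and Orevkov [MO] settled the remaining cases of degree at most 6 and genus at most 1. For sextics they list the diagrams of curves with one node and connect them through two dozen auxiliary curves, treating the two genera separately.

We reprove their theorems without pictures, without the classification of nodal plane quartics, and without knot tables. A nodal sextic is recorded by the signs of the residues of one differential, and the necessary isotopies become short rewritings of cyclic words. Genus 1 then follows from the same rewritings as genus 0.

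Projection from a node, the pole and Reidemeister moves, and the use of multinodal curves and their smoothings are ideas of [MO]. Chord diagrams of quartics appear in [DM], and differentials with opposite residues at the ends of chords are used in [MO2]. No result of these three papers is assumed.

Our statement differs from that of [MO] in two points, both concerning two-component sextics. There are 42 rigid isotopy classes, whereas [MO] states 40. The 16 topological types are distinct as links with complex orientation, but two of them coincide when the orientation is forgotten. Both points are proved in Section 5.

## 1. Viro's invariant and walls

Let $X$ be a smooth real curve of genus $g\le1$ with $\mathbb RX\ne\emptyset$, let $M$ be a real line bundle of degree $d\in\{5,6\}$, and let $V\subset H^0(M)$ be a real subspace of dimension 4. A basis of $V$ gives a map $X\to\mathbb P^3$. The rigid isotopy classes of embeddings are called *chambers*. If $\mathbb RX$ has two components, we give it a complex orientation and write $\operatorname{lk}$ for their linking number.

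Viro [Vi] assigns a sign to each real node, hyperbolic or solitary, of a generic plane projection. The sum $w$ of these signs is constant on a chamber and changes sign under reflection. (For links it is denoted by $w_\lambda$ in [MO]; the unoriented version is $w-2\operatorname{lk}$.) With $N=\binom{d-1}2-g$ we have $|w|\le N$ and $w\equiv N \pmod 2$. The two resolutions of a real node of a space curve contribute $+1$ and $-1$ to $w$, and we label them by these signs.

We say that $V$ *contracts* an effective divisor $Z$ of degree 2 if $V\to M|_Z$ is not onto. Such $V$ form the *discriminant*. A contracted $Z$ is *ordinary* if $V$ has no base points and $V\to M|_{2Z}$ has rank 3, so that its image is a node or an ordinary cusp. A *wall* is a curve that contracts exactly one divisor, this divisor being ordinary.

**Lemma 1.** (a) *Suppose that $V$ contracts finitely many divisors, all ordinary and disjoint. Near $V$ the discriminant has one smooth branch for each of them. Any two branches are transversal.*

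(b) *Every chamber has a wall on its boundary. It can be chosen outside any given proper subvariety of the discriminant of $(X,M)$.*

*Proof.* Embed $X$ by $|M|$. The discriminant consists of those $V$ for which $\Lambda=\mathbb P(V^\perp)$ meets the secant variety. Off $X$ this variety is smooth, and its tangent space along the line spanned by $Z$ is spanned by $2Z$. So an ordinary $Z$ gives a smooth branch with conormal $\varphi\otimes\sigma$, where $\varphi\in V^\perp$ is supported on $Z$ and $\sigma\in V$ vanishes on $2Z$. This proves (a).

The discriminant is an irreducible hypersurface in a Grassmannian. A generic real $\Lambda$ through a real point of the secant variety gives a wall. The points of the discriminant that are not walls have codimension at least 2, so they cannot form the whole boundary of a chamber. Finally, the real points near a smooth real point are Zariski dense. ∎

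A deformation of walls preserves the chambers on both sides.

**Lemma 2.** *Let $X_0$ be a real rational curve with one node, or a union of two rational curves meeting twice. Let $f:X_0\to\mathbb P^3$ be real and non-constant on each component. The deformations of $(X_0,f)$ form a manifold on which the parameters smoothing the nodes of $X_0$ are part of a coordinate system.*

*Proof.* The bundle $f^*\mathcal O(1)$ extends to any deformation of $X_0$, since its divisor does. Its $H^1$ vanishes, so its sections extend too. ∎

Thus a rational wall can be *smoothed* to an elliptic curve. We always smooth a hyperbolic node according to the orientation, which gives two components with their complex orientation. A solitary node either disappears or becomes a small split unknot. The resulting chamber does not change under deformations of the wall, and its $w$ is the mean of the values on the two sides.

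**Example.** In $\mathbb{RP}^3=\mathbb P_{\mathbb R}(\mathbb C^2)$ let $T_d=\{(e^{i(d-2)\theta},e^{id\theta})\}$. This is a smooth rational curve of degree $d$ on the hyperboloid $|z_1|=|z_2|$, and it lifts to the $(d-2,d)$ torus link in $S^3$. It crosses each line $z_2=e^{i\phi}\bar z_1$ at $d-1$ real points, all in the same direction. Projecting from a point near such a line gives $\binom{d-1}2$ crossings of equal sign, so $|w(T_d)|=\binom{d-1}2$. The line $J=\{z_1=0\}$ meets $T_d$ at two conjugate points. By Lemma 2, the link $T_d\cup J$ is realized by an elliptic curve of degree $d+1$.

## 2. Projection from a double point and the resulting word

### 2.1. Charges

Let $d=6$. Take disjoint effective divisors $Z_0,\dots,Z_{3-g}$ of degree 2, called *chords*. We assume that $Z_0$ and the set of all chords are real. Put $M=K_X+\sum Z_j$. Let $\eta_j$ be a differential with polar divisor $Z_j$. Let $W$ be spanned by $\eta_1,\dots,\eta_{3-g}$ and, if $g=1$, by the holomorphic differential $dz$. We impose the condition

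$(*)$ *the chords $Z_1,\dots,Z_{3-g}$ do not belong to one pencil.*

For $g=0$, regard $X$ as a conic and the chords as lines. Then $(*)$ says that three lines are not concurrent.

Let $\omega\in H^0(M)$ be real and have a pole of full order on $Z_0=a+b$. We call $a$ and $b$ the *poles*. The *charge* of a pole is the residue of $\omega$ there. The charge $r_j$ of $Z_j$, $j\ge1$, is the sum of the residues on $Z_j$. If $a\ne b$, the charges determine $\omega$ modulo $W$, and the only relation between them is that their sum is zero.

**Lemma 3.** *The space $V=W+\mathbb R\omega$ contracts $Z_0$, the chords with $r_j=0$, and nothing else. All these divisors are ordinary. Every chamber has a wall of this form.*

*Proof.* As a linear system in $K_X+\sum_{j\ge1}Z_j$, the space $W$ has no base points and contracts exactly $Z_1,\dots,Z_{3-g}$. Indeed, for $g=0$ we have $\eta_j=dt/q_j$ with $q_j$ quadratic, and the map is the standard quadratic transform of the conic $(q_1:q_2:q_3)$. For $g=1$ the functions $\eta_1/dz$ and $\eta_2/dz$ embed $X$ in $\mathbb P^1\times\mathbb P^1$ by $(*)$, and passing to $\mathbb P^2$ contracts the two lines at infinity. The image is a quartic with $3-g$ singular points, which are therefore nodes or ordinary cusps.

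As sections of $M$, the elements of $W$ vanish on $Z_0$ while $\omega$ does not. Also, $W|_{Z_j}$ is the kernel of the sum of residues. This proves the first two claims.

Every $M$ of degree 6 has the above form. So a generic wall projects from its node onto a nodal quartic, with $Z_0$ going to smooth points. By adjunction any such wall has the above form, the chords being the preimages of the nodes. Now apply Lemma 1(b). ∎

A real chord is *hyperbolic* if its ends are real, and *solitary* if they are conjugate. The *word* of a wall lists the real poles and chord ends in cyclic order. Two circles are separated by a vertical stroke, and a bar marks a negative charge. For fixed real chords and poles, the set of $\omega$ with given signs of the charges is convex.

A *loop* is a chord whose ends are adjacent in the word. It can be made solitary through a double point: move one end to the other, choosing the end so as to keep $(*)$. Two chords are *parallel* if their ends form two adjacent pairs. Such a pair of chords is *twisted* ($jk\ldots jk$) or *straight* ($jk\ldots kj$). Three chords form a *triangle* if their ends form adjacent pairs $\{j,k\},\{k,l\},\{l,j\}$.

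In the next lemma, two points *collide* if they have the form $p(s),p(-s)$ with $p'(0)\ne0$ and $s$ small.

**Lemma 4.** *The following moves are deformations of walls.*

1. **Pole move.** *A pole changes places with an adjacent end of a chord of opposite sign. Both charges change sign.*
2. **Triangle move.** *The three pairs of a triangle collide and are reversed, provided its charges do not all have the same sign. All three charges change sign.*
3. **Tacnode move.** *Two real chords $\alpha(\pm s)+\beta(\pm s)$ with charges of opposite signs become a conjugate pair as $s^2$ becomes negative. For $g=0$ we assume that the limit of their intersection point is off the third line. For $g=1$ we assume $\alpha'(0)+\beta'(0)\neq0$. In the reverse move either chord may be made the negative one.*

*Proof.* For a colliding pair put
$$\theta_p=\big(\zeta(z-p(s))-\zeta(z-p(-s))\big)\,dz/s,$$
where $\zeta(z)=1/z$ for $g=0$ and $\zeta$ is the Weierstrass function for $g=1$. This differential is even in $s$, has residues $\pm1/s$, and acquires a double pole at $s=0$. Take $\omega=\omega'+\sum h_p\theta_p$, where $\omega'$ has constant residues and provides the charges not involved in the move. It suffices to check that only $Z_0$ is contracted at $s=0$.

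(1) The two charges are $\pm h/s+O(1)$. At $s=0$ the quartic is still nodal, and just one end of the chord goes to the image of $Z_0$.

(2) Let $Z_j=p_j(s)+p_{j+1}(-s)$. Then $r_j=(h_j-h_{j+1})/s+O(1)$, which gives any non-constant signs. The space $W$ is spanned by $\eta_1,\eta_2,\sum\theta_{p_j}$. At $s=0$ the ratio $\eta_1/\eta_2$ has degree 1, so the only singularity of the quartic is an ordinary triple point. Its branches are separated by $\omega$, since the $h_j$ are distinct.

(3) The differentials of the two chords span the same space as their sum and $\theta_\alpha-\theta_\beta$ (modulo $dz$ if $g=1$). The assumption says that the limit quartic is not a double conic. Two nodes merge into a tacnode, and the genus formula leaves no room for new singularities. Taking $h_\alpha=h_\beta=h\neq0$ separates the two branches and gives the charges $\pm2h/s+O(1)$. ∎

**Lemma 5.** *A conjugate pair of chords can be turned into two hyperbolic chords by a tacnode move, with $\alpha(0)$ near any given real point.*

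*Proof.* For $g=0$, rotate the two lines about their real intersection point.

For $g=1$, write $X=\mathbb C/\Gamma$ so that $\mathbb RX$ is given by $\operatorname{Im}z\in\mathbb Z$. The conditions on a chord $z+z'$ and its conjugate are that $\operatorname{Im}z$, $\operatorname{Im}z'$ and $\operatorname{Im}(z+z')$ are not integers. So the real parts are free and the imaginary parts range over a triangle. This triangle has vertices with $\operatorname{Im}z$ of either parity. Approach a suitable vertex along a segment. ∎

Sending $r_j$ to zero while keeping the other signs will be called *closing* $Z_j$. It creates a second node. By Lemma 1, both sides of the original wall then have a wall at this new node.

A hyperbolic node on a null-homologous component is *odd* or *even* according to the class in $H_1(\mathbb{RP}^3)$ of the two halves into which it cuts the component. Count the sign changes of $\eta_j$ or $\omega$ along a half, remembering that a section of $M$ has one extra zero at each letter. This gives the **parity rule**: the parity of a closed chord is that of the number of letters between its ends. For $Z_0$ with poles of equal sign, it is the opposite parity.

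### 2.2. Canonical curves

If the poles are non-real or have opposite signs, all chords can be closed at once. Then $\omega=\eta_0$, and we obtain a *canonical curve*, with $4-g$ nodes and arithmetic genus 4. For $g=0$ it is simply $(1/q_0:1/q_1:1/q_2:1/q_3)$. All chords now play the same role. Any real chord can be *opened*, that is, taken as $Z_0$ with small charges on the others.

All branches of the discriminant are transversal here. Indeed, the functionals $\varphi_j$ of Lemma 1 are the sums of residues, whose only relation is $\sum\varphi_j=0$. The $\sigma_j$ are not all proportional, since no nonzero section vanishes on $2\sum Z_j$. So the nodes can be resolved independently, and a sign $c_j$ at each real node determines a chamber.

The only excluded chord systems are those lying entirely in one pencil, and they have codimension 2. Hence the canonical curves with real chords and a given word form a connected family up to reflection. By Lemma 5, every resolution of a canonical curve is therefore given by a *signed word*. A loop of a signed word may be exchanged for a solitary chord of the same sign.

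By Lemma 2 and transversality, one node of a rational canonical curve can be smoothed while the other three are kept. The result is canonical by Riemann–Roch, and smoothing commutes with resolving the other nodes. Smoothing the chord $j$ turns the word $jUjU'$ into $U|U'$.

### 2.3. Exceptional chambers

Call a chamber *exceptional* if it is not given by a signed word.

**Lemma 6.** *Every generic wall of an exceptional chamber can be deformed to one with the word*
$$Y_1=1ab1\bar2\bar3\bar2\bar3,\quad Y_2=1\bar31a2\bar32b,\quad Y_3=\bar1\bar2\bar1\bar2\,|\,ab,\quad\text{or}\quad Y_4=1ab1\bar2\,|\,\bar2 .$$
*Each of these words defines a connected family of walls up to reflection.*

*Proof.* Under all deformations of the wall the poles remain real and of the same sign, say positive. Thus some chord is negative, and by the pole move *no negative chord can be brought next to a pole*. By Lemma 5 there are no conjugate pairs, so no tacnode move is ever possible.

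Suppose that $Z_j$ is a loop or is solitary, and make it solitary. It cannot be closed, since a wall with a solitary node has non-real poles. So it is the only negative chord. For the same reason the other chords are hyperbolic and are not loops. Condition $(*)$ excludes $Z_j$ from one pencil $\Pi$, determined by the other chords.

- If $\Pi$ has no solitary members, then $Z_j$ can return as a loop anywhere.
- Otherwise these members form arcs joining the real double points of $\Pi$, and $Z_j$ can return near any such double point. In this case each of the other chords cuts off an arc that is free of chord ends and contains a double point. This arc contains a pole, since the chord is not a loop.

Either way $Z_j$ comes next to a pole. So all chords are hyperbolic and there are no loops.

Let $g=0$. Parallel chords have equal signs, since one can be rotated onto the other about their intersection point. If only one chord is positive, the word must be $Y_1$. If 1 and 2 are positive, the ends of 3 lie on two different arcs of $1212$ or $1122$, and these arcs contain no poles. Then 3 is parallel to 1 or 2, unless the arcs are $11$ and $22$. This leaves $Y_2$ and $1\bar31ab2\bar32$. A triangle move turns the latter into $Y_1$.

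Let $g=1$. A negative chord with both ends on one circle must cross the other chord, and the word is $1212|ab$. Both chords are negative, since otherwise a tacnode move is possible. This is $Y_3$. If a negative chord joins the two circles, the other chord must enclose the poles. This is $Y_4$.

Condition $(*)$ holds automatically for all five words. For $g=0$, two of the lines meet inside the conic and the third does not cross both. For $g=1$, two chords that cross, or of which just one joins the two circles, are never linearly equivalent. This justifies the last two collisions and proves connectedness. ∎

## 3. Knots and links of degree 5

**Theorem 1.** *A connected real elliptic quintic is isotopic to a line and has $w=\pm1$. Up to reflection, a two-component one is*

- *the planar link, with $(w,\operatorname{lk})=(1,0)$;*
- *a line with a circle around it, with $(w,\operatorname{lk})=(3,1)$; or*
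- *the link $T_4\cup J$, with $(w,\operatorname{lk})=(5,1)$.*

*In both cases $w$ determines the rigid isotopy class.*

*Proof.* Fix the number of components. The triples $(X,M,V)$ form a connected family. So the graph whose vertices are chambers and whose edges are families of walls, both taken up to reflection, is connected.

A wall has the form $V=H^0(M-a-b)+\mathbb Rx$, where $x$ takes arbitrary nonzero values at $a$ and $b$. The first summand embeds $X$ as a plane cubic. There are at most three families.

1. The points $a,b$ are conjugate, or they bound an arc with an even number of zeros of $x$. In the latter case they can be slid together and made conjugate.
2. They cut the null-homologous component into two arcs, each with an odd number of zeros.
3. They lie on different components. The relative sign of $x(a)$ and $x(b)$ is reversed by carrying one point around the non-contractible component, so this is one family.

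In the first family the real locus is isotopic to the plane cubic. Rotating $x(a)\in\mathbb C^*$ deforms $x$ to $-x$, so the two sides are mirror images and $w=\pm1$. This settles the connected case, and shows that for two components the graph has at most three vertices.

The three listed links are distinct, and they all occur. For the second, apply Lemma 2 to the union of $J$ and the quartic $(e^{i\theta},2+e^{2i\theta})$. The first and third differ both in $\operatorname{lk}$ and in the knot type of a component, so they are not adjacent. Hence the graph is a path with these two as its ends. Smoothing a wall of $T_5$ gives $|w|=5$, so the values along the path are $1,3,5$. The first step changes $w$ and $2\operatorname{lk}$ by the same amount, and the second preserves $\operatorname{lk}$. ∎

## 4. Rational knots of degree 6

From now on the chords of a canonical curve are numbered $1,\dots,4$. We use the following words, in which the missing chords are solitary:
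$$P=\emptyset,\qquad Q=1212,\qquad R=123123,\qquad S=123132,$$
$$A=12132434,\quad B=12341423,\quad C=12123434,\quad D=12341234,$$
$$E=12342143,\quad F=12341432,\quad G=12341243.$$
These are all the words without loops. (By inclusion–exclusion there are $105-120+60-16+2=31$ pairings of eight cyclically ordered points without loops. The rotation orbits of $A,\dots,G$ have sizes $8,8,4,1,2,4,4$.)

We write $A(c_1c_2c_3c_4)$ for a resolution, and similarly for the other words. The curves $A,B,C,D$ are reflected, if necessary, so that $w=4+\sum c_j$; see 4.2. The signs of solitary chords affect $w$ but not the knot. The invariants $\ell,v,u$ in the table are defined in 4.3.

**Theorem 2.** *Real rational sextics realize 14 topological types of pairs $(\mathbb{RP}^3,\mathbb RX)$ and form 38 rigid isotopy classes. Up to reflection there is one class for each knot below and each listed value of $w$. Only $K_1$ and $K_2$ with $w=0$ are rigidly isotopic to their mirror images.*

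| knot | curve | $w$ | $\ell$ | $v$ | $u$ |
|---|---|---|---|---|---|
| $K_1$ | $P$ | 0, 2, 4 | 0 | 0 | 0 |
| $K_2$ | $E({+}{+}{-}{-})$ | 0 | 0 | −1 | −1 |
| $K_3$ | $R({+}{+}{+})$ | 2, 4 | 0 | 1 | 1 |
| $K_4$ | $B({-}{+}{+}{+})$ | 6 | 2 | 3/2 | 1 |
| $K_5$ | $Q({+}{+})$ | 0, 2, 4 | 2 | 1/2 | 0 |
| $K_6$ | $S({-}{+}{+})$ | 0, 2 | 2 | −1/2 | 0 |
| $K_7$ | $A({+}{-}{-}{+})$ | 4 | 4 | 1 | 0 |
| $K_8$ | $A({+}{-}{+}{+})$ | 6 | 4 | 2 | 0 |
| $K_9$ | $A({-}{-}{+}{+})$ | 4 | 2 | 3/2 | 0 |
| $K_{10}$ | $A({-}{+}{+}{+})$ | 6 | 2 | 5/2 | 1 |
| $K_{11}$ | $D({+}{+}{+}{+})$ | 8 | 6 | 9/2 | 0 |
| $K_{12}$ | $C({+}{+}{+}{+})$ | 8 | 6 | 7/2 | 0 |
| $K_{13}$ | $A({+}{+}{+}{+})$ | 8 | 4 | 4 | 1 |
| $K_{14}$ | $T_6$ | 10 | ±6 | not needed | 1 |

Apart from $K_1,K_3,K_5,K_6$, the indices need not agree with those of [MO].

### 4.1. Moves of signed words

**Lemma 7.** *Open one chord. For each remaining hyperbolic chord $j$, let $n_j$ be the number of remaining chords that cross it. Then the sign of $(-1)^{n_j}c_jr_j$ does not depend on $j$ or on the charges.*

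*Proof.* Use the coordinates $\omega$ and $dt/q_j$, with $q_j$ monic. At an end $\alpha$ of $Z_j=\alpha+\beta$, expand the coordinate vector as $(\rho_\alpha/(t-\alpha)+\tau_\alpha+\cdots)\,dt$. The crossing sign $c_j$ is the sign of $\det(\rho_\alpha,\tau_\alpha,\rho_\beta,\tau_\beta)$, and $\rho_\alpha+\rho_\beta=(r_j,0,0,0)$. Take the remaining chords $j,k,l$ in cyclic order. Up to a common sign, the determinant is $r_j$ times
$$\frac1{\beta-\alpha}\left(\frac1{q_k(\alpha)q_l(\beta)}-\frac1{q_k(\beta)q_l(\alpha)}\right)=\frac{\det(q_j,q_k,q_l)}{\operatorname{Res}(q_j,q_k)\operatorname{Res}(q_j,q_l)} .$$
A resultant is negative exactly when the two chords cross. ∎

In particular, a pole move reverses $c_j$ for the chord that is passed. A triangle move preserves all $c_j$, since it is a third Reidemeister move of the projection.

**Lemma 8.** *The following operations on a signed word preserve the chamber.*

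(i) *Replace a straight pair with opposite signs by two solitary chords.*

(ii) *Delete a twisted pair with opposite signs and insert such a pair anywhere, with its signs in either order.*

(iii) *Reverse the three pairs of a triangle, if the numbers $(-1)^{n_j}c_j$, computed within the triangle, are not all equal.*

*If one chord that is not involved is left unresolved, each operation is a deformation of walls.*

*Proof.* Open a chord that is not involved and apply Lemmas 7 and 4. This gives (iii). The tacnode move turns a twisted pair into conjugate chords, each with both ends in one half-plane. It turns a straight pair, or two solitary chords, into conjugate chords with ends in different half-planes. Close all chords again. Each of the two kinds of conjugate pairs forms a connected set, which gives (i) and (ii). ∎

### 4.2. Reduction of the words

**Words with a solitary chord.** By (iii), $R$ becomes $211332$, and hence $P$, unless its signs are equal. Likewise $S$ becomes $211323$, and hence $Q$, unless its signs are $\pm({-}{+}{+})$. In $Q({+}{-})$, turn one solitary chord into a loop and use (ii) to place the twisted pair across it. This gives $R$ with unequal signs, and hence $P$. In all these steps one solitary chord is untouched.

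Each of $P,Q,R,S,E$ has a position symmetric under $t\mapsto-t$. For $Q$ and $S$ take $q_1=t$ and the other $q_j$ even. For $P,R,E$ let the symmetry exchange two chords of equal sign and take the other two $q_j$ even. (For $E$ these are the chords 1 and 2, and we need only $c_1=c_2$.) In each case the symmetry acts on $V$ with determinant $-1$. So the signed word determines a chamber, whose mirror image has the opposite signs. It follows that $w=\sum c_j$ for these words.

Thus a word with a loop gives $K_1,K_3,K_5$ or $K_6$, with a listed value of $w$ up to reflection. In particular $|w|\le4$.

**Words with four hyperbolic chords.** We use the following chains. Each starts with one chord opened and the charges given by Lemma 7. An arrow $\to$ is a pole move and $\Rightarrow$ is a triangle move. Each chain ends with poles of opposite signs, so it ends at a signed word.

| | word, signs | chain | result |
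|---|---|---|---|
| (1) | $A$, $c_1=c_3$ | $1\bar a1\bar3b4\bar34\to\to\bar1\bar1a\bar b3434$ | loop |
| (2) | $A$, $c_1=c_4$ | $1\bar a13b\bar43\bar4\to\to\bar1\bar1a34\bar b34$ | loop |
| (3) | $B$, $c_2=c_3=c_4$ | $\bar a23\bar4b\bar423\to\to\bar2a3\bar b44\bar23$ | loop |
| (4) | $C$, $c_1=c_3$ | $1\bar a1b\bar34\bar34\to\to\bar1\bar1a3\bar b434$ | loop |
| (5) | $D$, $c_2=c_3=c_4$ | $\bar a234b234\to\bar2a34b\bar234\Rightarrow\bar4a\bar4\bar3b\bar322\to44\bar a\bar3b\bar322$ | loop |
| (6) | $C$, $-c_1=c_3=c_4$ | $\bar1\bar a\bar1b\bar3\bar4\bar3\bar4\to\bar1\bar a\bar13\bar b\bar43\bar4\Rightarrow4\bar a\bar31\bar b\bar341\to4\bar a\bar3b\bar1\bar34\bar1$ | $A$ |
| (7) | $F$, $c_1=c_3=c_4$ | $\bar1\bar a34\bar143b\to\to1\bar b\bar3a414\bar3$ | $A$ |
| (8) | $F$, $-c_1=c_3=c_4$ | $1\bar a34143b\to1\bar3a414\bar3b\Rightarrow3\bar1a\bar1\bar43\bar4b\to311\bar a\bar43\bar4b$ | loop |
| (9) | $G$, $c_2=c_3=c_4$ | $\bar a2\bar3\bar4b2\bar4\bar3\to\to\bar2a\bar3\bar b4\bar24\bar3$ | $A$ |

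In (1), (2) and (4), the charge of the chord that is not passed is immaterial. In (6) and (8) condition $(*)$ is automatic, so the triangle can be made to collide. In (5) we start from a canonical curve whose triangle is already near collision.

By Lemma 7, each chain applies to one of the two opposite choices of the indicated signs. Chains (7)–(9) apply to both choices, because the initial word has a symmetry exchanging $a$ and $b$.

Chain (1) leads to $Q$ and reverses $c_1=c_3$. So the constant $w-\sum c_j$ for $A$ equals $\pm4$, and we normalize it to $4$. Operation (iii) on the chords $1,3,4$ of $B$, and then operation (ii), give
$$B(c)=A(c)\quad\text{unless } c_3=c_4=-c_1,\tag{10}$$
$$C(c,c',+,-)=D(c,c',+,-)=B(c,\pm,\mp,c')=A(c,c',-c',c').\tag{11}$$
So $B,C,D$ admit the same normalization. Their symmetries preserve this constant, and hence the orientation of $\mathbb{RP}^3$. Four plus signs give $w=8$, which is impossible for a word with a loop. Therefore chains (1)–(5) apply when the indicated signs are *minus*.

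We now go through the words, discarding those that lead to a loop or to $A$.

- **$B$.** By (10) and (11) only $\pm({-}{+}{+}{+})$ remain. Chain (3) removes $B({+}{-}{-}{-})$.
- **$C$.** By (11) we may assume $c_1=c_2$ and $c_3=c_4$. Chain (4) removes $C({-}{-}{-}{-})$, and chain (6) removes $C({+}{+}{-}{-})=C({-}{-}{+}{+})$.
- **$D$.** By (11) and cyclic symmetry all signs are equal. Chain (5) removes $D({-}{-}{-}{-})$.
- **$E$.** By (i), $c_1=c_2$ and $c_3=c_4$. If all signs are equal, (iii) on $2,3,4$ gives $13224134$. So only $\pm({+}{+}{-}{-})$ remain.
- **$F$.** By (i), $c_3=c_4$. Then chain (7) or (8) applies.
- **$G$.** By (i) and (ii), $c_3=c_4$ and $c_1=c_2$. If $c_1\ne c_4$, then (iii) on $1,2,4$ gives $21314423$. Otherwise chain (9) applies.

Finally, $A$ has the symmetry $j\mapsto5-j$. So chains (1) and (2) remove all sign vectors of $A$ except the five in the table and their reversals. Hence every chamber that is not exceptional is in the table.

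### 4.3. Completing the classification

**Exceptional chambers.** By the parity rule, the node of $Y_1$ is odd and its chord 1 is even. The node of $Y_2$ is even and its chord 1 is odd. In both words chord 1 can be closed. By Lemma 6, every exceptional chamber therefore has walls of both kinds.

The chamber of $T_6$ is exceptional, since $|w|=10>8$. So both $Y_1$ and $Y_2$ separate $|w|=10$ from $|w|=8$. Closing chord 1 of $Y_1$ gives a binodal curve whose four resolutions have $|w|=10,8,8,6$. Thus the side of $Y_1$ with $|w|=8$ has a wall separating 8 from 6, and it is not exceptional. Up to reflection, $T_6$ gives the only exceptional chamber.

**Invariants.** Let $K\subset\mathbb{RP}^3$ be a knot. Let $u(K)$ be the $z^2$-coefficient of the Conway polynomial of a component of its preimage in $S^3$. If $K$ is null-homologous, let $\ell(K)$ be the linking number of its two lifts, and let $v(K)$ be the $z^2$-coefficient of the Conway polynomial of $K$ itself. The latter is defined by a rational Seifert matrix and satisfies the usual skein relation (see [BL]), so
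$$v(K_+)-v(K_-)=\operatorname{lk}(K_0).\tag{12}$$
The numbers $|\ell|,v,u$ are invariant under homeomorphisms. They obey two rules.

- Changing an odd chord from $-$ to $+$ adds 2 to $\ell$ and preserves $u$. Changing an even chord preserves $\ell$.
- By (12), the difference $v_{++}-v_{+-}-v_{-+}+v_{--}$ for two chords is 1 if they cross and 0 otherwise. The same holds for $u$ and two even chords.

The curve $P$ is the image of a conic in the open positive orthant under $x_j\mapsto1/x_j$, so it is unknotted. So are all resolutions that reduce to $P$. The two rules and the reductions above now give the rows for $Q,R,S,E$. For example, $2v(Q({+}{+}))=1$, and $v(S({-}{+}{+}))=v(S({+}{+}{+}))-1=-\frac12$.

By chain (1), $A(-,c_2,-,c_4)$ is the knot $Q(+,c_4)$. Together with the two rules and the symmetry of $A$, this determines the invariants of $A$:
$$\ell=2+c_1+c_4,\qquad u=\tfrac14(1+c_2)(1+c_3),$$
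$$v=\tfrac54+\tfrac12\textstyle\sum c_j+\tfrac14(c_1c_2+c_2c_3+c_3c_4).$$
The chords 3 and 4 cross in $A$ but not in $B$. So by (10), $B({-}{+}{+}{+})$ has the invariants of $A({-}{+}{+}{+})$, except that $v$ is smaller by 1.

All chords of $C$ and $D$ are odd. So (11) gives $\ell=6$ and $u=0$ for four plus signs. The second rule for the chords 2 and 4 gives $v=2+2-\frac12$ for $C$, and one more for $D$. Finally, $T_6$ lifts to two trefoils with linking number $\pm6$.

Hence the 14 knots are distinct, and there are 20 chambers up to reflection. A chamber equal to its mirror image has $w=\ell=0$, so it is $P({+}{+}{-}{-})$ or $E({+}{+}{-}{-})$. Both are unchanged by reversing all signs. For $E$ this follows from the reflection exchanging $1\leftrightarrow3$ and $2\leftrightarrow4$, which has determinant $+1$ on $V$. The total is $2\cdot20-2=38$. ∎

## 5. Elliptic knots and links of degree 6

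A zero in place of a sign means that the node is smoothed. Let $O$ denote a split unknot.

**Theorem 3.** (a) *Connected real elliptic sextics realize 4 topological types and form 12 rigid isotopy classes. Up to reflection these are $K_1$ with $w=1,3$; $K_3$ with $w=3$; $K_5$ with $w=1,3$; and $K_6$ with $w=1$.*

(b) *Two-component real elliptic sextics realize 16 topological types of links with complex orientation and form 42 rigid isotopy classes. Up to reflection there is one class for each link below and each listed value of $w$. As unoriented links, $L_{11}$ and $L_{12}$ coincide and all others are distinct.*

| link | curve | $w$ | lk | components |
|---|---|---|---|---|
| $L_1$ | $K_1\sqcup O$ | 1, 3 | 0 | $K_1,K_1$ |
| $L_2$ | $K_5\sqcup O$ | 1, 3 | 0 | $K_5,K_1$ |
| $L_3$ | $K_3\sqcup O$ | 3 | 0 | $K_3,K_1$ |
| $L_4$ | $K_6\sqcup O$ | 1 | 0 | $K_6,K_1$ |
| $L_5$ | $S(0{+}{+})$ | 1, 3 | 1 | $K_1,K_1$ |
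| $L_6$ | $A({-}0{+}{+})$ | 5 | 1 | $K_5,K_1$ |
| $L_7$ | $A({+}0{+}{-})$ | 5 | 2 | $K_1,K_1$ |
| $L_8$ | $A({+}0{+}{+})$ | 7 | 2 | $K_5,K_1$ |
| $L_9$ | smoothed $Y_2$ | 9 | not needed | both with $\ell\neq0$ |
| $L_{10}$ | $Q(0{+})$ | −1, 1, 3 | 1/2 | two lines |
| $L_{11}$ | $C({+}0{-}{-})$ | 3 | 3/2 | two lines |
| $L_{12}$ | $C({+}0{+}{-})$ | 5 | 3/2 | two lines |
| $L_{13}$ | $D(0{+}{+}{+})$ | 7 | 5/2 | two lines |
| $L_{14}$ | $C({-}0{+}{+})$ | 5 | 1/2 | a line, a knot with $u=2$ |
| $L_{15}$ | $C({+}0{+}{+})$ | 7 | 3/2 | a line, a knot with $u=2$ |
| $L_{16}$ | $T_5\cup J$ | 9 | not needed | a line, a knot with $u=8$ |

### 5.1. Reduction of the words

Make all loops of an elliptic signed word solitary. If no chord joins two circles, then all hyperbolic chords lie on one circle. The word then comes from $P,Q,R$ or $S$ by smoothing a solitary node. The reductions in 4.2 left one solitary node untouched, so they give the list in (a) and $L_1,\dots,L_4$.

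Otherwise the word is one of the following six. Each reduction below is a deformation of walls from Section 4, taken at the node that is smoothed.

- $2|2=Q(0c_2)$ gives $L_{10}$.
- $23|23=S(0c_2c_3)$ gives $L_5$ if $c_2=c_3$. Otherwise (i) gives $L_1$.
- $13|1434=A(c_10c_3c_4)$ is symmetric in $c_1,c_3$. With two minus signs, chain (1) or (2) gives a loop. This leaves $L_6,L_7,L_8$.
- $1|13434=C(c_10c_3c_4)$ is symmetric in $c_3,c_4$. If $c_1=c_3=-$, chain (4) gives a loop. This leaves $L_{11},L_{12},L_{14},L_{15}$.
- $234|234=D(0c_2c_3c_4)$ is cyclically symmetric. With unequal signs, (ii) leads to the previous word. With three minus signs, chain (5) gives a loop. This leaves $L_{13}$.
- $234|243=G(0c_2c_3c_4)$ is cyclically symmetric. With unequal signs, (i) leads to $2|2$. With equal signs, chain (9) leads to $1|13434$.

The values of $w$ are those of Section 4, with the smoothed node counted as zero. In particular $|w|\le7$.

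### 5.2. Completing the classification

**Exceptional chambers.** By Lemma 6, an exceptional chamber has two components. If they are null-homologous, all its generic walls are of type $Y_3$. Otherwise they are all of type $Y_4$. Smoothing $Y_2$ and $Y_1$ gives chambers of these two kinds with $|w|=9$, which are therefore exceptional. So $Y_3$ and $Y_4$ separate 9 from 7. Closing chord 1 shows, as in 4.3, that the side with $|w|=7$ has a wall separating 7 from 5, so it is not exceptional. Thus there are exactly two exceptional chambers up to reflection.

**Linking numbers.** Changing a chord that joins the circles from $-$ to $+$ adds 1 to $\operatorname{lk}$ and does not change the knot types of the components. With (11), (12) and the values of $v$, this gives the column $\operatorname{lk}$.

**Null-homologous components.** The components of $L_5$ are those of $S(0{+}{-})=L_1$. By chain (1), $A({-}0{-}c_4)$ is the link $Q(+,c_4)\sqcup O$. This gives the components of $L_6,L_7,L_8$.

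Now consider the walls $1\bar21\bar2|ab$ and $Y_3$. The node and the chord 1 are both odd. So passing from one wall to the other changes $\ell$ of the first component by 2, and changing the side does the same for the second component. One of the four sides thus has $\ell\ne0$ on both components. It is none of $L_1,\dots,L_8$, so it is the exceptional link $L_9$.

**Non-contractible components.** The smoothings of $D$ and $G$ are closed 2-braids around a line.

For $234|234$, let the chords tend to three fibres of a real function of degree 2 that maps each circle diffeomorphically onto $\mathbb{RP}^1$. The canonical map tends to a double cover of a twisted cubic. Both components run along this cubic in the same direction, and the cubic is isotopic to a line.

For $234|243$, take the chords to be orbits of a translation of order 2 that exchanges the circles. The $\eta_j$ can be chosen anti-invariant, and then they embed the quotient curve as a plane cubic. Shrinking the coordinate $dz$ brings both components close to its pseudoline. They run in opposite directions, since the translation exchanges the halves of $X\setminus\mathbb RX$.

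So the components of $L_{10}=G(0{+}{+}{-})$, of $L_{12}=D(0{+}{+}{-})$ and of $L_{13}$ are isotopic to lines. The same holds for $L_{11}$, since $C({-}0{-}{-})$ reduces to $2|2$. In $1|13434$ each of the nodes 3 and 4 lifts to two nodes of the lifted component, and each lift of one is interlaced with exactly one lift of the other. So the second difference of $u$ is 2, which gives $u=2$ for $L_{14}$ and $L_{15}$. The $(3,5)$ torus knot has $u=8$, so $T_5\cup J$ is the second exceptional link.

The table now distinguishes all pairs of links except $L_{11}$ and $L_{12}$. Chain (9) turns $G(0{+}{+}{+})$ into $C({+}0{-}{-})$ or $C({-}0{+}{+})$, up to reflection. Since $|\operatorname{lk}|=3/2$, it is the former. Thus $L_{11}$ and $L_{12}$ are closed 2-braids around a line with the same linking number, and they coincide as unoriented links. As oriented links they lift to the $(2,6)$ torus link with antiparallel and parallel strands. These have Conway polynomials of degrees 1 and 5.

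Finally, $w$ is odd, so no chamber is its own mirror image. The entries with the same knot or link are distinguished by $w$ and $\operatorname{lk}$, even up to reflection. This gives $2\cdot6=12$ classes in (a) and $2\cdot21=42$ in (b). ∎

**Remark.** The lower bound 42 can be checked without the reductions. Resolving solitary nodes independently gives $4+4+4+6=18$ chambers for $L_1,L_2,L_5,L_{10}$. Each of the other twelve types gives at least two, because $w$ is odd. So sixteen topological types are incompatible with forty rigid isotopy classes.
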